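\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\def\lar{\longrightarrow}
\def\rar{\rightarrow}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\baselineskip=15pt

\title[Multiplicity of the special fiber by counting monomials]{\bf
Multiplicity of the special fiber by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13A30,
13D40; Secondary 13H10, 13H15.}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring $(R,\m)$.
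Corso, Polini and Vasconcelos bounded the multiplicity of the special fiber
ring $\F$ of $I$ in terms of the first two Hilbert coefficients, the colength
and the number of generators of $I$, and proved that $\F$ is unmixed when the
bound is attained. We obtain both results by counting monomials in the
generators of a minimal reduction. The argument needs no Sally module, no
superficial elements and no induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ whose residue
field $k$ is infinite, and let $I$ be an $\m$-primary ideal. The exceptional
divisor and the closed fiber of the blowup of $I$ are described by the
{\it associated graded ring} and the {\it special fiber ring}
\[
\G=\bigoplus_{n\geq 0} I^n/I^{n+1}, \qquad
\F=\bigoplus_{n\geq 0} I^n/\m I^n .
\]
Write $\lambda(\cdot)$ for length and $\mu(\cdot)$ for the minimal number of
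generators. The growth of $\mu(I^n)$ is governed by the {\it multiplicity}
$f_0$ of $\F$, and that of $\lambda(R/I^n)$ by the {\it Hilbert coefficients}
$e_0,e_1,\ldots,e_d$ of $I$. The main theorem of Corso, Polini and Vasconcelos
\cite[2.1]{CPV} links these numbers through the inequality
\[
f_0\leq e_1-e_0+\lambda(R/I)+\mu(I)-d+1 .
\]
They also show that equality forces $\F$ to be {\it unmixed}, that is,
$\dim \F/{\mathfrak p}=d$ for every associated prime ${\mathfrak p}$ of $\F$,
and to have depth at least $\min\{\depth\G+1,d\}$ \cite[2.5 and 2.6]{CPV}.

Several proofs of the inequality are available. The original one presents the
Sally module $\bigoplus_n I^{n+1}/IJ^n$ of a minimal reduction $J$ as a
quotient of the Rees algebra of $I$. It then appeals to Vasconcelos' formula
for the multiplicity of this module and, in the case of equality, to his
description of its associated primes \cite{Vas}. Corso \cite[3.4]{C} carried
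this proof of the bound over to Noetherian local rings. Jayanthan and Verma
\cite[4.1 and 4.2]{JV} work instead with the function $\lambda(R/\m I^n)$, and
reach a sharper bound by induction on $d$, using elements that are superficial
for both $\F$ and $\G$. Rossi and Valla \cite[5.4.1]{RV} give a short deduction
of Corso's bound from their Northcott-type inequalities for filtered modules,
which in turn rest on superficial sequences. D'Cruz \cite{D} treats the bound
and its extremal case through the homology of complexes attached to
filtrations.

The paper is organized as follows. In Section 2 we give a direct proof of the
inequality (Theorem~\ref{bound}). It uses only the existence of Hilbert
polynomials and the basic properties of a minimal reduction. The same count
yields the bounds of Corso (Remark~\ref{noncm}) and of Jayanthan and Verma
(Proposition~\ref{refined}). In Section 3 we show that in the extremal case
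the count is exact, and we read off the unmixedness of $\F$
(Theorem~\ref{unmixed}). The depth estimate follows (Corollary~\ref{depth}).
For these last two results it is enough that the sharper bound be attained.

The idea is to filter the Artinian ring $R/\m I^{n+1}$ by the powers of $J$.
Its length is $\lambda(R/I^{n+1})+\mu(I^{n+1})$, so it involves $e_0$, $e_1$
and $f_0$ at once. Each factor of the filtration is generated by monomials and
has an evident annihilator. Since only an upper estimate is wanted, the
relations among these monomials never have to be determined. The function
$\lambda(R/\m I^n)$ is taken from \cite{JV}, and the filtration $\{\m I^n\}$
was used earlier by Cortadellas and Zarzuela \cite{CZ}. The count is modeled on
the classical proof that a parameter ideal satisfies $e_0(J)\leq\lambda(R/J)$,
with equality only if its associated graded ring is a polynomial ring over
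$R/J$ \cite[14.10 and 17.11]{M}. It is also a relative of the exact computation
of $\lambda(R/IJ^n)$ that underlies Vasconcelos' formula.

\section{Upper bounds}

We fix a minimal reduction $J$ of $I$ and recall three standard facts (see
\cite{NR} and \cite[Sections 8.2, 8.3 and 11.2]{HS}). First,
$J=(x_1,\ldots,x_d)$, where the $x_i$ form a system of parameters and are part
of a minimal generating set of $I$. Thus
\begin{equation}\label{colength}
\lambda(R/(J+\m I))=\lambda(R/I)+\mu(I)-d .
\end{equation}
Second, $\lambda(R/J)=e_0$, because $R$ is Cohen-Macaulay. Third, $\F$ is a
finite module over $k[X]=k[X_1,\ldots,X_d]$, where $X_i$ acts as the class of
$x_i$ in $I/\m I$. This last fact is needed only in Section 3.

Let $b_i=\binom{i+d-1}{d-1}$ be the number of monomials of degree $i$ in $d$
variables. Then $b_0+\cdots+b_n=\binom{n+d}{d}$, and $b_{n+c}/b_n\rar 1$ as
$n\rar\infty$ for every fixed integer $c$. By the definition of $e_0$, $e_1$
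and $f_0$,
\[
\lambda(R/I^{n+1})=e_0(b_0+\cdots+b_n)-e_1b_n+o(b_n), \qquad
\mu(I^{n+1})=f_0b_n+o(b_n).
\]
Adding these gives
\begin{equation}\label{hilbert}
\lambda(R/\m I^{n+1})=e_0(b_0+\cdots+b_n)+(f_0-e_1)\,b_n+o(b_n).
\end{equation}

\begin{Theorem}[{\cite[2.1]{CPV}}]\label{bound}
Every $\m$-primary ideal $I$ of a Cohen-Macaulay local ring $(R,\m)$ with
infinite residue field and dimension $d>0$ satisfies
\[
f_0\leq e_1-e_0+\lambda(R/I)+\mu(I)-d+1 .
\]
\end{Theorem}
\demo Set $A=R/\m I^{n+1}$. The module $J^iA/J^{i+1}A$ is generated by the
$b_i$ monomials of degree $i$ in $x_1,\ldots,x_d$ and is killed by $J$. As
$J\subseteq I\subseteq\m$, it is killed by $J+\m I$ when $i=n$ and by $\m$ when
$i=n+1$, and $J^{n+2}A=0$. Hence
\[
\lambda(A)\leq e_0(b_0+\cdots+b_{n-1})+\lambda(R/(J+\m I))\,b_n+b_{n+1}.
\]
Substitute (\ref{hilbert}), cancel $e_0(b_0+\cdots+b_{n-1})$, divide by $b_n$
and let $n\rar\infty$. We get
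\[
e_0+f_0-e_1\leq\lambda(R/(J+\m I))+1,
\]
which is the assertion, by (\ref{colength}). \QED

\medskip

The Cohen-Macaulay hypothesis entered only through $\lambda(R/J)=e_0$, and it
is easily dispensed with.

\begin{Remark}\label{noncm}
{\rm Suppose that $R$ is only assumed to be Noetherian local, still with $d>0$
and $k$ infinite. The first $n$ factors of $A$ have total length at most
\[
\lambda(R/J^n)=e_0(b_0+\cdots+b_{n-1})-e_1(J)\,b_n+o(b_n),
\]
where we used $e_0(J)=e_0$. Estimating the last two factors as before, we
obtain Corso's bound \cite[3.4]{C}
\[
f_0\leq e_1-e_0-e_1(J)+\lambda(R/I)+\mu(I)-d+1 .
\]}
\end{Remark}

\medskip

We return to the Cohen-Macaulay case and record what the count loses. For
$j\geq 0$ put $K_j=J+\m I^j$, so that $K_0=\m$ and $K_j=J$ for $j\gg 0$. For
$i,j\geq 0$, evaluating forms of degree $i$ at $x=x_1,\ldots,x_d$ defines a
surjection
\[
\pi_{i,j}\colon (R/K_j)[X]_i\lar
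\frac{J^i+\m I^{i+j}}{J^{i+1}+\m I^{i+j}} .
\]
Set
\[
\delta_n=\sum_{i+j=n+1}\lambda(\ker\pi_{i,j})
\qquad {\rm and} \qquad
\sigma=\sum_{j\geq 1}\lambda(K_j/J).
\]
The first inequality in the next statement is the one of Jayanthan and Verma
\cite[4.1]{JV}. The estimate of $\lambda(R/\m I^{n+1})$ behind it could also be
obtained by iterating Singh's formula (see \cite[Chapter 1]{RV}).

\begin{Proposition}\label{refined}
Under the assumptions of Theorem~\ref{bound},
\[
\lim_{n\rar\infty}\delta_n/b_n=e_1+1-\sigma-f_0 .
\]
Consequently
\[
f_0\leq e_1+1-\sigma\leq e_1-e_0+\lambda(R/I)+\mu(I)-d+1 .
\]
\end{Proposition}
\demo The targets of the maps $\pi_{i,j}$ with $i+j=n+1$ are the factors
$J^iA/J^{i+1}A$ of $A=R/\m I^{n+1}$. Therefore
\[
\delta_n=b_{n+1}+\sum_{j=1}^{n+1}\bigl(e_0-\lambda(K_j/J)\bigr)b_{n+1-j}
-\lambda(A),
\]
and the limit follows from (\ref{hilbert}), since only finitely many $K_j/J$
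are nonzero. The first inequality holds because $\delta_n\geq 0$. The second
holds because $\sigma\geq\lambda(K_1/J)=e_0-\lambda(R/I)-\mu(I)+d$. \QED

\begin{Example}
{\rm Let $R=k[\![u,v]\!]/(v^4)$, $I=\m$ and $J=(u)$. Here $f_0=e_0=4$, $e_1=6$
and $\sigma=2+1=3$. The first bound of Proposition~\ref{refined} is attained,
whereas the second equals $5$.}
\end{Example}

\section{Unmixedness and depth}

A single nonzero element in the kernel of some $\pi_{i,j}$ has enough multiples
to be visible in the limit of Proposition~\ref{refined}. This settles the case
of equality and recovers \cite[2.5]{CPV}.

\begin{Theorem}\label{unmixed}
Under the assumptions of Theorem~\ref{bound}, suppose that
$f_0=e_1-e_0+\lambda(R/I)+\mu(I)-d+1$ or, more generally, that
$f_0=e_1+1-\sigma$. Then every $\pi_{i,j}$ is injective and $\F$ is unmixed.
\end{Theorem}
\demo We use twice the following familiar fact.
\begin{itemize}
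\item[$(*)$] If $0\neq g\in (R/K_j)[X]$ and $h\in R[X]\setminus\m R[X]$, then
$hg\neq 0$.
\end{itemize}
Indeed, $R/K_j$ is Artinian, so after multiplying $g$ by a suitable constant we
may assume that $g\neq 0$ has its coefficients in the socle $V$ of $R/K_j$. Now
$V[X]$ is a free $k[X]$-module, and $h$ has nonzero image in $k[X]$.

Suppose that $0\neq g\in\ker\pi_{i,j}$. For every $t\geq 0$, multiplication by
$g$ maps $R[X]_t$ into $\ker\pi_{i+t,j}$. By $(*)$ the kernel of this map lies
in $\m R[X]_t$, so its image has length at least $b_t$. Thus
$\delta_n\geq b_{n+1-i-j}$ for $n\gg 0$. This is impossible, as
$\delta_n/b_n\rar 0$ by Proposition~\ref{refined}. Hence every $\pi_{i,j}$ is
injective.

Now let $a\in I^n\setminus\m I^n$ and let $h\in R[X]_t\setminus\m R[X]_t$. Since
$J^{n+1}\subseteq\m I^n$, there is a largest $i$ with $a\in J^i+\m I^n$, and
$0\leq i\leq n$. Write $a\equiv g(x)$ modulo $\m I^n$, with $g\in R[X]_i$. By
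the maximality of $i$ the form $g$ is nonzero modulo $K_{n-i}$, and by $(*)$ so
is $hg$. The injectivity of $\pi_{i+t,n-i}$ gives
$h(x)g(x)\notin\m I^{n+t}$, that is,
\[
h(x)\,a\notin\m I^{n+t}.
\]
So the graded $k[X]$-module $\F$ is torsion-free. An associated prime
${\mathfrak p}$ of $\F$ consists of zerodivisors, and therefore contracts to
zero in $k[X]$. Then $\F/{\mathfrak p}$ is a finite extension of $k[X]$ and has
dimension $d$. \QED

\medskip

Equality does not make $\F$ Cohen-Macaulay \cite[2.3]{CPV}, but it ties the
depth of $\F$ to that of $\G$, as in \cite[2.6]{CPV}. To derive this we follow
the exact sequence method of \cite{CZ} and \cite[Chapter 5]{RV}. We need the
Valabrega-Valla criterion in the form given in \cite[Section 1.1]{RV}. Let
$R=L_0\supseteq L_1\supseteq\cdots$ be ideals such that $IL_n\subseteq L_{n+1}$
for all $n$, with equality for $n\gg 0$. If $x_1,\ldots,x_d\in I\setminus I^2$
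is a regular sequence generating $J$ and $J\cap L_{n+1}=JL_n$ for all
$n\geq 0$, then the initial forms of the $x_i$ are a regular sequence on the
$\G$-module $\bigoplus_n L_n/L_{n+1}$.

\begin{Corollary}\label{depth}
Under the assumptions of Theorem~\ref{unmixed},
\[
\depth\F\geq\min\{\depth\G+1,\,d\}.
\]
In particular, $\F$ is Cohen-Macaulay as soon as $\depth\G\geq d-1$.
\end{Corollary}
\demo For $1\leq i\leq n$ the injectivity of $\pi_{i,n-i}$ gives
$J^i\cap\m I^n\subseteq J^iK_{n-i}=J^{i+1}+J^i\m I^{n-i}$, and hence
\[
J^i\cap\m I^n\subseteq (J^{i+1}\cap\m I^n)+J\m I^{n-1}.
\]
As $J^{n+1}\subseteq J\m I^{n-1}$, these inclusions combine to give
$J\cap\m I^n=J\m I^{n-1}$ for all $n\geq 1$. Also $J\cap\m=J$. The criterion
therefore applies to $L_0=R$ and $L_{n+1}=\m I^n$, and
$H=\bigoplus_n L_n/L_{n+1}$ has depth $d$. The inclusions
$\m I^n\subseteq I^n\subseteq L_n$ and $I^{n+1}\subseteq\m I^n\subseteq I^n$
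yield exact sequences of graded $\G$-modules
\[
0\rar\F\lar H\lar(\m\G)[-1]\rar 0, \qquad
0\rar\m\G\lar\G\lar\F\rar 0 .
\]
By the depth lemma, with the zero module having infinite depth,
\[
\depth\F\geq\min\{d,\,\depth\m\G+1\}
\geq\min\{d,\,\depth\G+1,\,\depth\F+2\}.
\]
The minimum on the right cannot be $\depth\F+2$, and the result follows. \QED

\bigskip

\begin{thebibliography}{99}

\bibitem[{\bf 1}]{C}{A. Corso, Sally modules of $\m$-primary ideals in local
rings, Comm. Algebra {\bf 37} (2009), 4503-4515.}

\bibitem[{\bf 2}]{CPV}{A. Corso, C. Polini and W.V. Vasconcelos, Multiplicity
of the special fiber of blowups, Math. Proc. Camb. Phil. Soc. {\bf 140} (2006),
207-219; arXiv:math/0307037.}

\bibitem[{\bf 3}]{CZ}{T. Cortadellas and S. Zarzuela, On the depth of the fiber
cone of filtrations, J. Algebra {\bf 198} (1997), 428-445.}

\bibitem[{\bf 4}]{D}{C. D'Cruz, On the homology of fiber cone of ideals,
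arXiv:1204.6593.}

\bibitem[{\bf 5}]{HS}{C. Huneke and I. Swanson, Integral closure of ideals,
rings, and modules, London Math. Soc. Lecture Note Series {\bf 336}, Cambridge
University Press, Cambridge, 2006.}

\bibitem[{\bf 6}]{JV}{A.V. Jayanthan and J.K. Verma, Hilbert coefficients and
depth of fiber cones, J. Pure and Appl. Algebra {\bf 201} (2005), 97-115;
numbering as in arXiv:math/0206304.}

\bibitem[{\bf 7}]{M}{H. Matsumura, Commutative ring theory, Cambridge
University Press, Cambridge, 1986.}

\bibitem[{\bf 8}]{NR}{D.G. Northcott and D. Rees, Reductions of ideals in local
rings, Proc. Camb. Phil. Soc. {\bf 50} (1954), 145-158.}

\bibitem[{\bf 9}]{RV}{M.E. Rossi and G. Valla, Hilbert functions of filtered
modules, Lecture Notes of the Unione Matematica Italiana {\bf 9},
Springer-Verlag, Berlin, 2010; numbering as in arXiv:0710.2346.}

\bibitem[{\bf 10}]{Vas}{W.V. Vasconcelos, Hilbert functions, analytic spread,
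and Koszul homology, Contemporary Mathematics {\bf 159} (1994), 401-422.}

\end{thebibliography}
\end{document}
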